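\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Double extensions and Noether's problem}
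\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{double extension} adjoins to a Lie algebra with a non-degenerate invariant symmetric form a derivation and a central element at the same time. \textit{Noether's problem} asks if the field $\CC(V)^G$ of invariants of a finite linear group $G$ is rational.

Let $G$ be the $p$-group of a non-abelian double extension of an abelian Lie algebra over $\FF_p$, nilpotent of class $<p$. We show that the invariant form yields a non-zero unramified class of degree $3$ in the Galois cohomology of $\CC(V)^G$. Hence this field is not retract rational.

We use this class to disprove, at every prime, the conjecture of Bogomolov and Tschinkel that free central extensions of finite abelian groups have stably rational fields of invariants. We also determine, for all $p\geq5$, which groups of order $p^5$ have non-zero unramified cohomology of degree $3$. This was known for $p=5$ and $7$ from computer calculations.
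\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{NIS-algebras and double extensions}
A \textit{NIS-algebra} is a Lie algebra $\fa$ equipped with a non-degenerate invariant symmetric bilinear form $\sB$. A derivation $\sD$ which is skew for $\sB$ can be used in two ways: as an operator on $\fa$, and as a $2$-cocycle $\sB(\sD\,\cdot,\cdot)$. The \textit{double extension} of Medina and Revoy \cite{MR} uses both at once. For $\fa$ abelian, it is the Lie algebra
\begin{equation}\label{DE}
\fg=\langle x\rangle\oplus\fa\oplus\langle x^*\rangle,\qquad
[x^*,a]=\sD a,\quad [a,b]=\sB(\sD a,b)\,x,\quad [x,\fg]=0,
\end{equation}
where $a,b\in\fa$. Benayadi, Bouarroudj and Hajli \cite{BBH} studied this construction in characteristic $p$. They showed that its compatibility with $p$-th powers is governed by the $p$-th power of $\sD$.

We carry this idea over to finite $p$-groups. There the $p$-th power has to be computed modulo $p^2$, where $(e^{\sD})^p=1+p\sD$. This identity makes the cocycle $\sB(\sD\,\cdot,\cdot)$ appear as a residue in Galois cohomology.

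\subsection{Noether's problem}
Let $V$ be a faithful complex representation of a finite group $G$. Up to adjoining indeterminates, the field $\CC(V)^G$ does not depend on $V$; we denote it by $\CC(G)$. A rational field is stably rational, and a stably rational field is retract rational. If $\CC(G)$ is retract rational, then the unramified cohomology groups
\[
\HH^i_\nr(G):=\HH^i_\nr(\CC(G)/\CC,\QZ),\qquad i\geq 1,
\]
vanish, see \cite{CTO, Me}.

Saltman \cite{Sa1} found the first groups with $\HH^2_\nr(G)\neq0$, and Bogomolov \cite{Bo} expressed $\HH^2_\nr(G)$ in terms of the cohomology of $G$. For $p$ odd, Peyre \cite{Pe2} constructed groups of order $p^{12}$ with $\HH^2_\nr=0$ and $\HH^3_\nr\neq0$. Hoshi, Kang and Yamasaki \cite{HKY1} lowered the order to $p^9$.

\subsection{Two problems}
In this paper we deal with the following two problems.

\underline{Free central extensions}. Let $A$ be a finite abelian group. Its \textit{free central extension} is a central extension
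\[
1\longrightarrow\Lambda^2A\longrightarrow F^c(A)\longrightarrow A\longrightarrow1
\]
whose commutator map is $(a,b)\mapsto a\wedge b$. It is unique up to isoclinism. Bogomolov and Tschinkel \cite[\S3]{BT} conjectured that $\CC(F^c(A))$ is stably rational for every $A$. They verified this for cyclic groups, for $(\ZZ/p)^2$ and for $(\ZZ/2)^3$.

\textbf{The conjecture is false.} It fails whenever $A$ has a direct summand $(\ZZ/p^e)^3$ with $p$ odd and $e\geq1$, or with $p=2$ and $e\geq3$, see Theorem \ref{Free}. For $A=(\ZZ/3)^3$ we get a counterexample of order $3^6$.

\underline{Groups of order $p^5$}. The field $\CC(G)$ is rational for $p$-groups of order at most $p^4$, see \cite{CK}. For $p$ odd, the groups of order $p^5$ form ten isoclinism families $\Phi_1,\dots,\Phi_{10}$, see \cite{Ja}, and $\HH^2_\nr(G)\neq0$ exactly for $\Phi_{10}$, see \cite{HKK}. Hoshi, Kang and Yamasaki \cite{HKY2} found $\HH^3_\nr(G)$ by computer for $p=3,5,7$, and noted that $p=11$ was beyond their computations.

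We show that, for every $p\geq5$, one has $\HH^3_\nr(G)\neq0$ exactly for the families $\Phi_6$, $\Phi_7$ and $\Phi_{10}$, see Theorem \ref{P5}. This decides retract rationality for all groups of order $p^5$ outside the extraspecial family $\Phi_5$. In particular, for every $p\geq 5$, there are counterexamples to Noether's problem with $\HH^2_\nr=0$ of the least possible order $p^5$. For $p\geq11$, the smallest order known before was, as far as we know, $p^9$.

\subsection{The method; summary of examples}
Our starting point is Theorem \ref{Main} on the groups of the Lie algebras \eqref{DE}. Its proof has three steps:
\begin{itemize}
\item the form $\sB$ defines a class $\lambda$ of degree $3$ on a semidirect product $\fa\rtimes\langle s\rangle$, where $s$ has order $p^2$ and acts by $e^{\sD}$;
\item the class $\lambda$ is ramified, its residue at $s^p$ being a multiple of $\sB(\sD\,\cdot,\cdot)$, and adjoining the central element $x$ kills all residues;
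\item the restrictions of $\lambda$ to cyclic subgroups recover $\sB$, and this shows that $\lambda$ survives in Galois cohomology.
\end{itemize}
The class $\lambda$ is a twisted version of the abelian Chern--Simons class of Dijkgraaf and Witten \cite{DW}. Killing residues by a central extension is the method of Saltman, Bogomolov and Peyre, and we rely on the description of $\HH^3_\nr$ given in \cite{Sa2, Pe1, Pe2}.

The two smallest double extensions, and the analog of the second one over $\ZZ/p^e$, give the following groups with $\HH^3_\nr\neq0$.
\begin{equation}\label{Summary}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
$\fa$ & Jordan blocks of $\sD$ & The group & Its order & Range\\ \hline
$\FF_p^3$ & $3$ & in $\Phi_6$ & $p^5$ & $p\geq5$\\ \hline
$\FF_p^4$ & $2,2$ & $F^c((\ZZ/p)^3)$ & $p^6$ & $p\geq3$\\ \hline
$(\ZZ/p^e)^4$ & $2,2$ & $F^c((\ZZ/p^e)^3)$ & $p^{6e}$ & $p\geq3$ or $e\geq3$\\ \hline
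\end{tabular}
\end{equation}
The cases we do not settle are listed in \S\ref{Open}.

\section{Main definitions}
Hereafter $G$ is a finite group, $Z_G(g)$ is the centralizer of $g\in G$, and $[g,h]=ghg^{-1}h^{-1}$. We identify $\HH^3(G,\QZ)$ with $\HH^4(G,\ZZ)$ by the connecting homomorphism. A group is \textit{abelian-by-cyclic} if it has an abelian normal subgroup with cyclic quotient. This property passes to subgroups.

\subsection{Unramified cohomology of degree 3}
Let $\varphi\in\HH^3(G,\QZ)$ and $g\in G$. Pull $\varphi$ back along the homomorphism $Z_G(g)\times\ZZ\to G$, $(h,k)\mapsto hg^k$. The K\"unneth component
\[
\partial_g\varphi\in\HH^2(Z_G(g),\QZ)
\]
of the result is the \textit{residue} of $\varphi$ at $g$. Let $\Nr(G)$ be the group of classes all of whose residues vanish.

Let $\Ch(G)\subset\HH^4(G,\ZZ)$ be the subgroup generated by the second Chern classes of complex representations. By the Whitney formula, it is generated by the products $c_1(\chi)c_1(\chi')$, where $\chi,\chi'$ are linear characters, and the classes $c_2(\rho)$, where $\rho$ is irreducible. Both $\Nr$ and $\Ch$ are preserved by pull-back along group homomorphisms.

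\begin{Theorem}[\cite{Sa2, Pe1, Pe2}]\label{SP}
The inflation map $\HH^3(G,\QZ)\to\HH^3(\CC(G),\QZ)$ has kernel $\Ch(G)$, and its image contains $\HH^3_\nr(G)$. The preimage of $\HH^3_\nr(G)$ is $\Nr(G)$. Thus,
\[
\HH^3_\nr(G)\simeq\Nr(G)/\Ch(G).
\]
\end{Theorem}

For the kernel, see \cite[Corollaries 3.1.3 and 3.1.9]{Pe1}. All three statements are recalled or proved in \cite{Pe2}, and they hold for groups of even order as well.

\begin{Theorem}[{\cite[Theorem 6]{BB}}]\label{Isocl}
If $G_1$ and $G_2$ are isoclinic, then $\CC(G_1)$ and $\CC(G_2)$ are stably isomorphic. In particular, $\HH^3_\nr(G_1)\simeq\HH^3_\nr(G_2)$.
\end{Theorem}

Recall that $G$ is isoclinic to its quotient by any central subgroup which meets $[G,G]$ trivially.

\subsection{Values on commuting elements}
Let $g_1,\dots,g_r\in G$ commute, and let $\varphi\in\HH^r(G,\QZ)$. We denote by $\langle\varphi;g_1,\dots,g_r\rangle$ the value of $\varphi$ on the fundamental class of $\ZZ^r$, mapped to $G$ by means of the $g_i$. On each abelian subgroup this function is multilinear and alternating. Up to signs that depend only on conventions, we have
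\begin{equation}\label{Values}
\langle\partial_g\varphi;h,h'\rangle=\pm\langle\varphi;g,h,h'\rangle,
\qquad
\langle\chi_*\varepsilon;\bar h,\bar h'\rangle=\pm\chi([h,h']).
\end{equation}
In the second formula, $\varepsilon$ is the class of a central extension with kernel $C$, the map $\chi$ lies in $\Hom(C,\QZ)$, and $h,h'$ are lifts of commuting elements $\bar h,\bar h'$. Moreover,
\begin{equation}\label{ChTorus}
\langle c;g_1,g_2,g_3\rangle=0\quad\text{for any }c\in\Ch(G).
\end{equation}
Indeed, on an abelian subgroup, $c$ is a sum of classes $\chi\cup c_1(\chi')$ with $\chi\in\HH^1(\,\cdot\,,\QZ)$, and the torsion class $c_1(\chi')$ vanishes in $\HH^2(\ZZ^3,\ZZ)$.

\begin{Theorem}[\cite{Bo, Ka}]\label{ABC}
Let $H$ be a finite abelian-by-cyclic group. Then $\CC(H)$ is retract rational. Moreover, if $\psi\in\HH^2(H,\QZ)$ satisfies $\langle\psi;h,h'\rangle=0$ for all commuting $h,h'\in H$, then $\psi=0$.
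\end{Theorem}

The first statement is due to Kang. The second one says that the Bogomolov multiplier of $H$ is trivial.

\subsection{Values on cyclic subgroups}
Fix an integer $n\geq2$. We have $\HH^4(\ZZ/n,\ZZ)=(\ZZ/n)\,t^2$, where $t$ is the first Chern class of the character $1\mapsto e^{2\pi i/n}$. For $\varphi\in\HH^4(G,\ZZ)$ and $g\in G$ such that $g^n=1$, define $Q_\varphi(g)\in\ZZ/n$ by requiring that the pull-back of $\varphi$ along $\ZZ/n\to G$, $1\mapsto g$, be $Q_\varphi(g)\,t^2$. For commuting $y,z\in G$ with $y^n=z^n=1$, set
\[
\mu_{y,z}(\varphi):=Q_\varphi(yz)-Q_\varphi(y)-Q_\varphi(z).
\]
The map $\mu_{y,z}\colon\HH^4(G,\ZZ)\to\ZZ/n$ is a homomorphism.

\subsection{The group of a double extension}\label{Group}
Let $p$ be odd, and let $\fa$ be a finite-dimensional vector space over $\FF_p$ with a non-degenerate symmetric form $\sB$. Let $\sD$ be a skew operator on $\fa$ such that $\sD^{p-1}=0$. Set
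\[
\omega(a,b):=\sB(\sD a,b),\qquad \sigma:=e^{\sD}.
\]
Let $N$ be the set $\fa\times\FF_p$ with the product
\[
(a,u)(b,v)=\bigl(a+b,\ u+v+\tfrac12\omega(a,b)\bigr).
\]
This is a group of exponent $p$. The operator $\sigma$ preserves $\omega$, so it acts on $N$ by $(a,u)\mapsto(\sigma a,u)$. We call
\[
G(\fa,\sB,\sD):=N\rtimes\ZZ/p,\quad\text{where $1\in\ZZ/p$ acts by $\sigma$,}
\]
the \textit{group of the double extension}. It corresponds to the Lie algebra \eqref{DE} under the Lazard correspondence \cite{La}. We write $x:=(0,1)\in N$.

We will use the normal form of a nilpotent skew operator over a field of characteristic $\neq2$, see \cite[Ch.~IV, \S2]{SS}. Namely, $\fa$ is an orthogonal sum of $\sD$-stable subspaces of the following two types:
\begin{itemize}
\item a Jordan block of odd size $r$, generated by $v$, on which
\[
\sB(\sD^iv,\sD^jv)=(-1)^ic\,\delta_{i+j,r-1}\quad\text{for some $c\neq0$;}
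\]
\item a sum of two totally isotropic Jordan blocks of even size $r$, generated by $v$ and $w$, on which $\sB(\sD^iv,\sD^jw)=(-1)^i\delta_{i+j,r-1}$.
\end{itemize}
These formulas make sense over the local ring $\ZZ_{(p)}$. Therefore, $(\fa,\sB,\sD)$ is the reduction modulo $p$ of a free $\ZZ_{(p)}$-module $L$ with a symmetric form and a skew operator, denoted by the same letters, such that
\begin{equation}\label{Lift}
\sD^{p-1}=0\text{ on $L$, \ and the map }\Ker(\sD|_L)\to\Ker(\sD|_\fa)\text{ is onto.}
\end{equation}

\section{The main results}

\subsection{Double extensions of abelian NIS-algebras}

\begin{Theorem}[Double extensions are not rational]\label{Main}
Let $(\fa,\sB,\sD)$ be as in \S\textup{\ref{Group}}, and let $\sD\neq0$. Then $G=G(\fa,\sB,\sD)$ has $\HH^3_\nr(G)\neq0$. In particular, $\CC(G)$ is not retract rational.
\end{Theorem}

The proof rests on three lemmas, which we state in the generality needed later. The first one is a test for the vanishing of residues.

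\begin{Lemma}[Residues]\label{Res}
Let $C$ be a central subgroup of $G$ such that $H=G/C$ is abelian-by-cyclic, and let $\varphi\in\HH^3(H,\QZ)$. Suppose that for every $g\in G$ there is $\chi_g\in\Hom(C,\QZ)$ such that
\begin{equation}\label{Test}
\langle\varphi;\bar g,\bar h,\bar h'\rangle=\chi_g([h,h'])\quad\text{for all $h,h'\in Z_G(g)$ with $[h,h']\in C$.}
\end{equation}
Then $\Inf\varphi\in\Nr(G)$.
\end{Lemma}

\begin{proof}
Let $\bar Z=Z_G(g)/C$, and let $\varepsilon\in\HH^2(\bar Z,C)$ be the class of the extension $Z_G(g)\to\bar Z$. The residue $\partial_g\Inf\varphi$ is the inflation of $\psi:=(\partial_{\bar g}\varphi)|_{\bar Z}$. By Eqs.~\eqref{Values} and \eqref{Test}, the classes $\psi$ and $\pm(\chi_g)_*\varepsilon$ have the same values on all commuting pairs of $\bar Z$. By Theorem \ref{ABC} they coincide. Finally, $\varepsilon$ inflates to zero on $Z_G(g)$.
\end{proof}

The second lemma shows that $\mu_{y,z}$ vanishes, or nearly so, on Chern classes.

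\begin{Lemma}[Chern classes]\label{Chern}
Let $y\in G$, let $z\in[G,G]$ be central in $G$, and let $y^n=z^n=1$.

\textup{(i)} If $n=p$ is an odd prime and $G$ is a $p$-group of class $<p$, then $\mu_{y,z}(\Ch(G))=0$.

\textup{(ii)} If $G$ has class $2$, then $2\mu_{y,z}(\Ch(G))=0$.
\end{Lemma}

\begin{proof}
We write $n$-th roots of unity additively, as elements of $\ZZ/n$. Linear characters are trivial on $z$, so
\[
\mu_{y,z}(c_1(\chi)c_1(\chi'))=\chi(y)\chi'(z)+\chi(z)\chi'(y)=0.
\]
Let $\rho$ be irreducible of degree $d>1$. Let $u_1,\dots,u_d\in\ZZ/n$ be the eigenvalues of $\rho(y)$, and let $\zeta\in\ZZ/n$ be the scalar $\rho(z)$. Then
\begin{equation}\label{MuC2}
\mu_{y,z}(c_2(\rho))=\sum_{i<j}\bigl((u_i+\zeta)(u_j+\zeta)-u_iu_j-\zeta^2\bigr)=(d-1)\,\zeta\sum_iu_i .
\end{equation}
Note that $\sum_iu_i$ is $\det\rho(y)$ written additively.

(i) It suffices to show that $\det\rho(y)=1$. The representation $\rho$ is induced from a representation $\rho'$ of a normal subgroup $M$ of index $p$.

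\underline{The case where $y\notin M$.} Since $y^p=1$, the operator $\rho(y)$ is a direct sum of cyclic permutation matrices of size $p$. Its determinant is $1$ because $p$ is odd.

\underline{The case where $y\in M$.} Take $g\in G\setminus M$, and regard $M/[M,M]$ as a $\ZZ[g]$-module. Then $\det\rho(y)$ is the value of $\det\rho'$ at $(1+g+\dots+g^{p-1})y$. Since $py=0$, this element equals $(g-1)^{p-1}y$. It is the image of a commutator of length $p$, and hence is zero.

(ii) We have $d\zeta=0$, because $\det\rho(z)=1$. The scalars $\rho([g,y])$, where $g\in G$, form the group of all $d'$-th roots of unity for some $d'$. The operator $\rho(y)$ is conjugate to its product with any of these scalars, and $\rho(y)^{d'}$ is a scalar by Schur's lemma. So the eigenvalues of $\rho(y)$ form one coset of this group and have equal multiplicities. Hence $\det\rho(y)$ is, up to sign, the $d$-th power of an eigenvalue, that is, $2\sum_iu_i=2du_1$. Now Eq.~\eqref{MuC2} gives $2\mu_{y,z}(c_2(\rho))=0$.
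\end{proof}

\subsubsection{The class $\lambda$}\label{Lambda}
Let $p$ be any prime, and $n=p^e$. Let $L$ be a free $\ZZ_{(p)}$-module of finite rank with a symmetric form $\sB$ and a skew operator $\sD$ such that either $\sD^{p-1}=0$ or $\sD^2=0$. Then $\sigma=e^{\sD}$ is an isometry of $L$, and
\begin{equation}\label{Power}
\sigma^k=e^{k\sD},\qquad\sigma^n\equiv1+n\sD,\qquad\sigma^{n^2}\equiv1\pmod{n^2}.
\end{equation}
Set
\[
\fa:=L/nL,\qquad H:=\fa\rtimes\langle s\rangle,\quad\text{where $s$ has order $n^2$ and acts by $\sigma$.}
\]
By Eq.~\eqref{Power}, the group $H$ acts on $L/n^2L$ through $\langle s\rangle$. Let $\beta$ be the connecting homomorphism of the sequence of $H$-modules
\[
0\longrightarrow\fa\stackrel{n}{\longrightarrow}L/n^2L\longrightarrow\fa\longrightarrow0.
\]
The map $X\colon H\to\fa$, $as^k\mapsto a$, is a $1$-cocycle. Using the invariant pairing $\sB\colon\fa\otimes\fa\to\ZZ/n$, we define
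\[
\lambda:=\tfrac1n\,\sB(X\cup\beta X)\in\HH^3(H,\QZ).
\]

\begin{Lemma}[Values of $\lambda$]\label{Val}
\textup{(i)} We have $Q_\lambda(y)=\sB(y,y)$ for any $y\in\fa$.

\textup{(ii)} Let $h=as^k\in H$, let $y,y'\in\fa$ be fixed by $\sigma^k$, and let $\tilde y,\tilde y'\in L$ be their lifts. For a suitable orientation of $\ZZ^3$, which we fix from now on,
\begin{equation}\label{Torus}
\langle\lambda;h,y,y'\rangle=\frac{2}{n^2}\,\sB\bigl((\sigma^k-1)\tilde y,\tilde y'\bigr)\in\QZ.
\end{equation}
\end{Lemma}

Here a fraction with numerator in $\ZZ_{(p)}$ is read in the $p$-primary part of $\QZ$.

\begin{proof}
(i) The subgroup $\fa$ acts trivially on $L/n^2L$. So the pull-backs of $X$ and $\beta X$ along $\ZZ/n\to\fa$, $1\mapsto y$, are $y\otimes\xi$ and $y\otimes t$, where $\xi$ is the identity of $\ZZ/n$. The class $\frac1n\xi\cup t$ corresponds to $t^2$.

(ii) Pull everything back to $\ZZ\times\ZZ^2$. The first factor acts on the coefficients by $\sigma^k$, and the second one acts trivially. Let $\xi_2,\xi_3$ be the standard basis of $\HH^1(\ZZ^2,\ZZ)$. By the K\"unneth formula,
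\[
X=X_1\otimes1+y\otimes\xi_2+y'\otimes\xi_3,\quad\text{where }X_1\in\HH^1(\ZZ,\fa)\text{ and }y,y'\in\HH^0(\ZZ,\fa).
\]
Set $w=(\sigma^k-1)\tilde y/n$ and $w'=(\sigma^k-1)\tilde y'/n$. The elements $w$ and $w'$ represent $\beta y$ and $\beta y'$ in $\HH^1(\ZZ,\fa)=\fa/(\sigma^k-1)\fa$. Since $\HH^2(\ZZ,\,\cdot\,)=0$, we get $\beta X=w\otimes\xi_2+w'\otimes\xi_3$, and $X_1$ does not contribute to the cup product. Therefore, up to a sign independent of the data,
\[
\langle\lambda;h,y,y'\rangle=\tfrac1n\bigl(\sB(y',w)-\sB(y,w')\bigr).
\]
Expanding the equality $\sB(\tilde y+nw,\tilde y'+nw')=\sB(\tilde y,\tilde y')$, we see that $\sB(y,w')\equiv-\sB(w,y')$ modulo $n$. This yields Eq.~\eqref{Torus}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}$]
Take $n=p$ and a lattice $L$ satisfying \eqref{Lift}. Set
\[
\tG:=N\rtimes\langle s\rangle,\qquad C:=\langle x\rangle,
\]
where $s$ has order $p^2$ and acts by $\sigma$. Then $\tG/C$ is the group $H$ of \S\ref{Lambda}. The subgroup $\langle s^p\rangle$ is central and meets $[\tG,\tG]$ trivially, and $\tG/\langle s^p\rangle=G$. By Theorems \ref{SP} and \ref{Isocl}, it is enough to show that $\Inf\lambda$ lies in $\Nr(\tG)$ but not in $\Ch(\tG)$.

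Let us verify condition \eqref{Test}. Let $g\in\tG$. If $\bar g=as^{pk}$ for some $k$, set $\chi_g(x)=2k/p$; otherwise set $\chi_g=0$. Let $g_1=g$, and let $g_2,g_3\in Z_{\tG}(g)$ be such that $[g_2,g_3]\in C$. Denote by $E\subset H$ the abelian group generated by $\bar g_1,\bar g_2,\bar g_3$.

\underline{The case where $E\subset\fa\times\langle s^p\rangle$.} Write $\bar g_i=a_is^{pk_i}$. Then $[g_i,g_j]=x^{\omega(a_i,a_j)}$. By Eqs.~\eqref{Power} and \eqref{Torus}, the class $\lambda$ vanishes on all triples from $\fa$, and
\[
\langle\lambda;s^p,y,y'\rangle=\tfrac2p\,\omega(y,y')\quad\text{for any $y,y'\in\fa$.}
\]
The group $\fa\times\langle s^p\rangle$ is abelian, so multilinearity gives
\[
\langle\lambda;\bar g_1,\bar g_2,\bar g_3\rangle=\tfrac2p\bigl(k_1\omega(a_2,a_3)+k_2\omega(a_3,a_1)+k_3\omega(a_1,a_2)\bigr).
\]
The last two terms vanish, since $g_1$ commutes with $g_2$ and $g_3$. What remains is $\chi_g([g_2,g_3])$.

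\underline{The case where $E$ contains $h=as^k$ with $p\nmid k$.} The group $E$ is generated by $h$ and $S:=E\cap\fa$. The operator $\sigma^k-1$ kills $S$, and it is the product of $\sD$ and an invertible operator commuting with $\sD$. Hence $S\subset\Ker\sD$. By \eqref{Lift}, the elements of $S$ have lifts to $L$ fixed by $\sigma$. So Eq.~\eqref{Torus} shows that $\lambda$ vanishes on all triples from $E$. On the other hand, the preimage of $S$ is central in $\tG$. Therefore, the preimage of $E$ is abelian, and $[g_2,g_3]=1$. Both sides of \eqref{Test} are zero.

By Lemma \ref{Res}, we have $\Inf\lambda\in\Nr(\tG)$.

It remains to exclude $\Ch(\tG)$. Let $m$ be the least integer such that $\sD^m=0$; thus $2\leq m\leq p-1$. For $j\geq2$, the $j$-th term of the lower central series of $\tG$ lies in $\sD^{j-1}\fa\times\FF_p$. For $j=m$ this subgroup is central, so $\tG$ has class at most $m<p$.

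Choose a non-zero $b\in\sD^{m-1}\fa$, and choose $a\in\fa$ such that $\sB(a,b)\neq0$. Set $y=(a,0)$ and $z=(b,0)$. The element $z$ is central. It lies in $[\tG,\tG]$, because $b\in(\sigma-1)\fa$ and $C=[N,N]$. By Lemma \ref{Val}(i),
\[
\mu_{y,z}(\Inf\lambda)=2\sB(a,b)\neq0.
\]
By Lemma \ref{Chern}(i), it follows that $\Inf\lambda\notin\Ch(\tG)$.
\end{proof}

\subsection{Free central extensions}

\begin{Theorem}[The Bogomolov--Tschinkel conjecture fails]\label{Free}
Let $A$ be a finite abelian group with a direct summand $(\ZZ/p^e)^3$, where either $p$ is odd and $e\geq1$, or $p=2$ and $e\geq3$. Then $\HH^3_\nr(F^c(A))\neq0$. In particular, $\CC(F^c(A))$ is not retract rational, and hence not stably rational.
\end{Theorem}

\begin{proof}
Let us first reduce to the summand. Write $A$ as a direct sum of cyclic groups with generators $f_i$, the first three of which generate $A_0=(\ZZ/p^e)^3$. By Theorem \ref{Isocl}, we may take for $F^c(A)$ the extension defined by the cocycle $(a,b)\mapsto\sum_{i<j}a_ib_j\,f_i\wedge f_j$. Then there are homomorphisms $F^c(A_0)\to F^c(A)\to F^c(A_0)$ whose composite is the identity. By Theorem \ref{SP}, the group $\HH^3_\nr(F^c(A_0))$ embeds into $\HH^3_\nr(F^c(A))$. So we assume that $A=(\ZZ/n)^3$, where $n=p^e$.

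\underline{The group $F^c(A)$ as a double extension.} Let $L$ have a basis $v_2,v_3,w_2,w_3$, and set
\[
\sD v_j=w_j,\quad\sD w_j=0,\qquad\sB(w_2,v_3)=1,\quad\sB(w_3,v_2)=-1,
\]
the form being symmetric and all other products of basis vectors being zero. Then $\sD$ is skew and $\sD^2=0$, so \S\ref{Lambda} applies. For $a$ in $L$ or in $\fa=L/nL$, denote by $a_2,a_3$ its coordinates at $v_2,v_3$. We have $\sB(\sD a,b)=a_2b_3-a_3b_2$.

Let $N=\fa\times\ZZ/n$ with the product $(a,u)(b,v)=(a+b,u+v+a_2b_3)$. Let $s$, of order $n^2$, act on $N$ by $(a,u)\mapsto(\sigma a,u)$. Set
\[
\tG:=N\rtimes\langle s\rangle,\qquad x:=(0,1),\qquad C:=\langle x\rangle.
\]
Then $\tG/C=H$. The commutators
\[
[s,(v_2,0)]=(w_2,0),\qquad[s,(v_3,0)]=(w_3,0),\qquad[(v_2,0),(v_3,0)]=x
\]
are central, and they identify $[\tG,\tG]$ with $\Lambda^2(\ZZ/n)^3$. Hence $\tG/\langle s^n\rangle$ is a free central extension of $A$, and it is isoclinic to $\tG$.

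To $g=(a,u)s^k$ we attach a vector $\nu(g)=(k,a_2,a_3)\in\ZZ^3$, defined modulo $n^2\ZZ\times n\ZZ\times n\ZZ$. Then $[g,h]=\nu(g)\wedge\nu(h)$ in $\Lambda^2(\ZZ/n)^3$.

\underline{The values of $\lambda$.} If $\bar g_1,\bar g_2,\bar g_3$ commute in $H$, then
\begin{equation}\label{Det}
\langle\lambda;\bar g_1,\bar g_2,\bar g_3\rangle=\frac2{n^2}\det\bigl(\nu(g_1),\nu(g_2),\nu(g_3)\bigr).
\end{equation}
Indeed, the coordinates $12$ and $13$ of each $\nu(g_i)\wedge\nu(g_j)$ are divisible by $n$. So the right-hand side does not depend on the choice of the vectors $\nu(g_i)$. Under a change of basis of $\ZZ^3$, both sides are multiplied by its determinant. We may therefore assume that $\nu(g_2)$ and $\nu(g_3)$ have first coordinate zero. In this case Eq.~\eqref{Det} is Eq.~\eqref{Torus}, because $\sigma^k-1=k\sD$.

\underline{The residues.} Let $r$ be an integer such that $p^{\lfloor e/2\rfloor}$ divides $2r$. We verify condition \eqref{Test} for $r\lambda$. Fix $g\in\tG$, and set
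\[
v:=\nu(g),\qquad M:=\{w\in\ZZ^3\mid v\wedge w\equiv0\bmod n\}.
\]
Thus $\nu(h)\in M$ for any $h\in Z_{\tG}(g)$. Consider the homomorphism
\[
f\colon\Lambda^2M\to\QZ,\qquad\xi\mapsto\frac{2r}{n^2}\,v\wedge\xi,
\]
where $\Lambda^3\ZZ^3$ is identified with $\ZZ$. We claim that $f$ kills $\Lambda^2M\cap n\Lambda^2\ZZ^3$.

Choose a basis $b_0,b_1,b_2$ of $\ZZ^3$ such that $v=cb_0$ with $c\in\ZZ$, and let $p^j=\gcd(c,n)$. Then $M$ has the basis $b_0$, $p^{e-j}b_1$, $p^{e-j}b_2$. If $\xi\in\Lambda^2M\cap n\Lambda^2\ZZ^3$, then the coefficient of $\xi$ at $b_1\wedge b_2$ is divisible both by $p^{2e-2j}$ and by $p^e$. So $v\wedge\xi$ is divisible by $p^{\max(2e-j,\,e+j)}$. This exponent is at least $\lceil3e/2\rceil=2e-\lfloor e/2\rfloor$, which proves the claim.

Consequently, $f$ factors through the image of $\Lambda^2M$ in $\Lambda^2(\ZZ/n)^3=[\tG,\tG]$. Extend it to a character of $[\tG,\tG]$, and let $\chi_g$ be the restriction of this character to $C$. By Eq.~\eqref{Det}, condition \eqref{Test} holds. By Lemma \ref{Res}, we have $r\Inf\lambda\in\Nr(\tG)$.

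\underline{Non-vanishing.} The elements $y=(v_3,0)$ and $z=(w_2,0)$ have order $n$, and $z$ is a central commutator. Lemma \ref{Val}(i) gives $\mu_{y,z}(r\Inf\lambda)=2r$. By Lemma \ref{Chern}(ii), the class $r\Inf\lambda$ is not in $\Ch(\tG)$ as soon as $n\nmid4r$.

For $p$ odd, take $r=p^{\lfloor e/2\rfloor}$. For $p=2$, take $r=2^{\lfloor e/2\rfloor-1}$; then $n\nmid4r$, because $\lfloor e/2\rfloor+1<e$ for $e\geq3$. In both cases $\HH^3_\nr(\tG)\neq0$, and Theorem \ref{Isocl} completes the proof.
\end{proof}

\section{Examples: the groups of order \texorpdfstring{$p^5$}{p5}}

Throughout this section, $p\geq5$. We use the following facts from the classification of the groups of order $p^5$, see \cite{Ja}:
\begin{itemize}
\item each of $\Phi_1,\dots,\Phi_4,\Phi_9$ contains a group with an abelian subgroup of index at most $p$, and $\Phi_8$ contains a metacyclic group;
\item $\Phi_5$ contains the extraspecial groups;
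\item $\Phi_6$ consists of the groups of class $3$ with commutator subgroup of order $p^3$;
\item $\Phi_7$ consists of the groups of class $3$ with center of order $p$ and non-cyclic commutator subgroup of order $p^2$;
\item $\Phi_{10}$ consists of the groups of class $4$ without abelian subgroups of index $p$.
\end{itemize}

\begin{Theorem}[Groups of order $p^5$]\label{P5}
Let $p\geq5$, and let $G$ be a group of order $p^5$.

\textup{(i)} We have $\HH^3_\nr(G)\neq0$ if and only if $G$ belongs to $\Phi_6$, $\Phi_7$ or $\Phi_{10}$.

\textup{(ii)} If $G$ does not belong to $\Phi_5$, then $\CC(G)$ is retract rational if and only if $\HH^3_\nr(G)=0$.
\end{Theorem}

By Theorem \ref{Isocl}, one group from each family suffices. For $\Phi_1,\dots,\Phi_4,\Phi_8,\Phi_9$, the field $\CC(G)$ is retract rational by Theorem \ref{ABC}, as is well known. The other four families are treated in \S\S\ref{Phi6}--\ref{Phi5}, and this proves both parts.

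\subsection{The family \texorpdfstring{$\Phi_6$}{Phi6}}\label{Phi6}
Let $\fa$ be a single Jordan block of size $3$, with the form given in \S\ref{Group}. Then $\sD^{p-1}=0$, since $p\geq5$. The group $G(\fa,\sB,\sD)$ has order $p^5$ and class $3$, and its commutator subgroup $\sD\fa\times\FF_p$ has order $p^3$. So it belongs to $\Phi_6$, and $\HH^3_\nr\neq0$ by Theorem \ref{Main}.

\begin{Remark}
For $p=3$, the groups of order $3^5$ in $\Phi_6$ have rational fields of invariants, see \cite{HKY2}. This agrees with the condition $\sD^{p-1}=0$ in Theorem \ref{Main}. Likewise, the case $A=(\ZZ/2)^3$ treated in \cite{BT} shows that some restriction on $e$ is necessary in Theorem \ref{Free} for $p=2$.
\end{Remark}

\subsection{The families \texorpdfstring{$\Phi_7$ and $\Phi_{10}$}{Phi7 and Phi10}}
Let $G$ be the Lazard group of the Lie algebra $\fg$ over $\FF_p$ with basis $e_1,e_2,e_3,e_4,x$ and the following non-zero brackets:
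\[
\begin{array}{ll}
\Phi_7:&[e_1,e_2]=e_3,\quad[e_1,e_3]=x,\quad[e_2,e_4]=x;\\[1mm]
\Phi_{10}:&[e_1,e_2]=e_3,\quad[e_1,e_3]=e_4,\quad[e_1,e_4]=x,\quad[e_2,e_3]=x.
\end{array}
\]
We identify $G$ with $\fg$ as a set, so that centralizers in $G$ and in $\fg$ coincide. Inspecting the brackets, we see that
\begin{equation}\label{Camina}
x\in[v,\fg]\quad\text{for any $v\notin C:=\langle x\rangle$.}
\end{equation}

The quotient $H=G/C$ is $\fa\rtimes\langle e_1\rangle$, where $\fa=\langle e_2,e_3,e_4\rangle$ is abelian. The action of $e_1$ on $\fa$ is unipotent, so it preserves the determinant. We use this invariant trilinear form in place of $\sB$. With the cocycle $X\colon H\to\fa$ defined as in \S\ref{Lambda}, set
\[
\varphi:=\tfrac1p\det(X\cup X\cup X)\in\HH^3(H,\QZ).
\]
For $\psi\in\HH^3(H,\QZ)$, set $\tau(\psi):=\langle\psi;e_2,e_3,e_4\rangle$. Then $\tau(\varphi)=\pm6/p\neq0$.

\underline{The residues.} We verify condition \eqref{Test} at $v\in G$. If $v\in C$, take $\chi_v=0$. If $\ad_v$ has rank at least $2$, then $Z_G(v)/C$ has order at most $p^2$. So every triple from it has value zero, and again $\chi_v=0$ works.

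Otherwise, $\bar v$ is a non-trivial central element of $H$. For $\Phi_7$, this means that $\bar v=\alpha e_3+\gamma e_4$, and then $Z_G(v)/C=\langle\gamma e_1-\alpha e_2,e_3,e_4\rangle$. For $\Phi_{10}$, it means that $\bar v\in\langle e_4\rangle$, and then $Z_G(v)/C=\fa$. In both cases $Z_G(v)/C$ is elementary abelian of order $p^3$, while $Z_G(v)$ is not abelian. The commutator and the function $\langle\varphi;\bar v,\cdot,\cdot\rangle$ are alternating forms on the plane $Z_G(v)/\langle v,x\rangle$, and the first of them is non-zero. So the second one is a multiple of the first, which is condition \eqref{Test}.

By Lemma \ref{Res}, we have $\Inf\varphi\in\Nr(G)$.

\underline{The kernel of inflation.} Let $\varepsilon\in\HH^2(H,\FF_p)$ be the class of the extension $G\to H$. Since $\HH^2(C,\QZ)=0$, the Hochschild--Serre spectral sequence shows that the kernel of $\Inf$ on $\HH^3(H,\QZ)$ consists of the classes $\frac1p\,\varepsilon\cup\chi$, where $\chi\in\Hom(H,\FF_p)$. By Eq.~\eqref{Values}, the value of $\tau$ on such a class is $\pm\chi(e_3)/p$ for $\Phi_7$, and $\pm\chi(e_4)/p$ for $\Phi_{10}$. In each case the argument of $\chi$ lies in $[H,H]$. Hence
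\begin{equation}\label{TauKer}
\tau(\Ker\Inf)=0.
\end{equation}

\underline{Non-vanishing.} By \eqref{Camina}, every $v\notin C$ is conjugate to all elements of $vC$. So an irreducible character which is non-trivial on $C$ vanishes outside $C$, and is determined by its central character. Let $\rho_1,\dots,\rho_{p-1}$ be the corresponding representations. All other irreducible representations, in particular the linear ones, come from $H$.

Let $\iota$ be the automorphism of $\fg$ that changes the signs of $e_1$ and $e_3$, fixes $e_2$ and $e_4$, and sends $x$ to $x$ for $\Phi_7$ and to $-x$ for $\Phi_{10}$. Then $\tau\circ\iota^*=-\tau$. The representation $\iota^*\rho_k$ is $\rho_k$ or its dual, so $\iota^*c_2(\rho_k)=c_2(\rho_k)$.

Suppose that $\Inf\varphi\in\Ch(G)$. Then
\[
\Inf(\varphi-c)=\sum_km_k\,c_2(\rho_k)\quad\text{for some $c\in\Ch(H)$ and $m_k\in\ZZ$.}
\]
The right-hand side is fixed by $\iota^*$, so $\psi:=(1-\iota^*)(\varphi-c)$ lies in $\Ker\Inf$. But Eq.~\eqref{ChTorus} gives $\tau(\psi)=2\tau(\varphi)\neq0$, contrary to Eq.~\eqref{TauKer}. Thus, $\HH^3_\nr(G)\neq0$.

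\subsection{The family \texorpdfstring{$\Phi_5$}{Phi5}}\label{Phi5}
Let $G$ be extraspecial of exponent $p$, with center $C=\langle x\rangle$ and quotient $E=G/C=\FF_p^4$. The class of this extension is $\varepsilon=\xi_1\xi_2+\xi_3\xi_4$, where the $\xi_i$ form a basis of $\HH^1(E,\FF_p)$. Recall that $\HH^*(E,\FF_p)$ is the tensor product of the exterior algebra on the $\xi_i$ and the polynomial algebra on their Bocksteins $\beta\xi_i$. Let $\varphi\in\Nr(G)$. We show that $\varphi\in\Ch(G)$.

Take $y\notin C$. The group $\HH^4(\langle y,x\rangle,\ZZ)$ is spanned by products of first Chern classes, so $Q_\varphi$ is a quadratic form on $\langle y,x\rangle$. All the elements $yx^k$ are conjugate, so $Q_\varphi(yx^k)$ does not depend on $k$. Hence $Q_\varphi(x)=0$, that is, $\varphi|_C=0$.

Consider the Hochschild--Serre spectral sequence of $C\to G\to E$ with coefficients in $\QZ$. Since $\varphi|_C=0$ and $\HH^2(C,\QZ)=0$, the class $\varphi$ has a component
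\[
u\in E_2^{2,1}=\HH^2(E,\FF_p),\quad\text{and}\quad d_2u=\pm\tfrac1p\,u\cup\varepsilon=0\ \text{ in }\HH^4(E,\QZ).
\]
The multiplication $G\times C\to G$ maps the extension $C\to G\times C\to G$ to the extension $C\to G\to E$. By naturality, $\partial_x\varphi=\pm\Inf(\frac1pu)$. This residue vanishes, so
\[
u=c\,\varepsilon+\beta\chi\quad\text{for some $c\in\FF_p$ and $\chi\in\HH^1(E,\FF_p)$.}
\]
The condition $d_2u=0$ implies
\[
0=\beta(u\cup\varepsilon)=2c\,\beta(\xi_1\xi_2\xi_3\xi_4)+\beta\chi\cup\beta\varepsilon.
\]
The two terms have different polynomial degrees. Therefore, $c=0$ and $\chi=0$. So $u=0$, and $\varphi$ is inflated from $E$.

The group $\HH^3(E,\QZ)$ is spanned by the classes $\frac1p\xi_i\cup\beta\xi_j$ and $\frac1p\xi_i\xi_j\xi_k$. The former lie in $\Ch(E)$. The latter are of the form $\frac1p\,\varepsilon\cup\chi$, so they inflate to zero. Thus $\varphi\in\Ch(G)$, and $\HH^3_\nr(G)=0$. Theorem \ref{P5} is proved.

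\subsection{Summary and open cases}\label{Open}
For $p\geq5$ and groups of order $p^5$, we obtain the following table. The column $\HH^2_\nr$ is taken from \cite{HKK}.
\begin{equation}\label{TableP5}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Family & $\HH^2_\nr$ & $\HH^3_\nr$ & Is $\CC(G)$ retract rational?\\ \hline
$\Phi_1,\dots,\Phi_4,\ \Phi_8,\ \Phi_9$ & $0$ & $0$ & Yes\\ \hline
$\Phi_5$ & $0$ & $0$ & Not decided here\\ \hline
$\Phi_6,\ \Phi_7$ & $0$ & $\neq0$ & No\\ \hline
$\Phi_{10}$ & $\neq0$ & $\neq0$ & No\\ \hline
\end{tabular}
\end{equation}
For $p=5$ and $7$, the table agrees with the computations of \cite{HKY2}. These also show that the non-zero groups $\HH^3_\nr$ have order $p$; we do not determine their order for larger $p$.

Theorem \ref{Free} does not classify the groups $A$ for which $\CC(F^c(A))$ is stably rational. For example, it says nothing about $(\ZZ/2)^4$, $(\ZZ/4)^3$ or $\ZZ/p\times(\ZZ/p^2)^2$.

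\end{document}
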